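\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Cone}{\mathrm{Cone}_{\mathcal U}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\meas}{\mathrm{meas}}
\newcommand{\eps}{\varepsilon}

\title{Torsion in the large-scale Hofer geometry of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every closed symplectic surface $\Sigma$ carries Hamiltonian diffeomorphisms that are arbitrarily far from the identity in Hofer's metric and whose squares are arbitrarily close to it. Consequently every asymptotic cone of $\Ham(\Sigma)$ has elements of order two, although in positive genus $\Ham(\Sigma)$ is torsion-free. For the sphere, the cone contains a bi-Lipschitz copy of the group of subsets of the line of finite measure, under symmetric difference. The diffeomorphisms are eggbeater maps whose words are one-sided curves on a punctured projective plane. Their norms are estimated by combining link Floer theory with a parity argument in a hyperbolic 3-manifold.
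\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The group $\Ham(M)$ of Hamiltonian diffeomorphisms of a closed symplectic manifold carries Hofer's bi-invariant metric \cite{H,LM}. Two questions have guided the study of its non-commutative large-scale geometry. How does the metric interact with powers and roots? Which groups occur in its asymptotic cones?

Polterovich and Shelukhin \cite{PS16} used eggbeater maps to find diffeomorphisms arbitrarily far from all $k$-th powers on surfaces of genus at least four. In the same range, Alvarez-Gavela et al.\ \cite{AG} embedded a free group in every asymptotic cone. Chor \cite{Ch} extended both results to genera two and three. Khanevsky \cite{Kh22} found maps far from the autonomous ones on the torus, and Wang \cite{W} treated a class of higher-dimensional manifolds. Recently Polterovich and Shelukhin \cite{PS26} did the same for the sphere, and embedded a free group with its conjugation-invariant word norm in $\Ham(S^2)$ by a bi-Lipschitz homomorphism. There are also large abelian flats \cite{U,CHS,PS23}.

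The free groups and the flats are torsion-free, and there are reasons to expect the same of the whole cone. On a surface of positive genus, $\Ham$ itself is torsion-free \cite{P02}. Moreover, by a recent theorem of Alizadeh and Shelukhin \cite{AS}, the positive powers of any non-trivial element stay a definite Hofer distance from the identity. On the sphere, elements of finite order are conjugate to rotations, so they form a bounded set.

We show that the expectation fails on every closed surface, and that these rigidity statements have no uniform version. The norm of a square gives no upper bound at all for the norm of its root.

\subsection{Preliminaries}

Throughout, $\Sigma$ is a closed connected surface of genus $g\ge0$ with an area form. The Hofer norm of $\phi\in\Ham(\Sigma)$ is
\[
\|\phi\|_H=\inf\int_0^1\big(\max G_t-\min G_t\big)\,dt ,
\]
where $G$ ranges over the Hamiltonians generating $\phi$. It is subadditive and invariant under conjugation and inversion. Hofer's metric is $d_H(\phi,\psi)=\|\phi\psi^{-1}\|_H$.

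Fix a non-principal ultrafilter $\mathcal U$ on $\N$. The \emph{asymptotic cone} $\Cone(\Ham(\Sigma))$ consists of the sequences $(\phi_n)$ with $\|\phi_n\|_H=O(n)$. Distances are given by $\lim_{\mathcal U}d_H(\phi_n,\psi_n)/n$, and sequences at distance zero are identified. Termwise multiplication makes the cone a group with a complete bi-invariant metric \cite{CZ}.

\subsection{Results}

\begin{theorem}\label{thm:main}
For every $\Sigma$ and every $\eps>0$ there are $\phi_n\in\Ham(\Sigma)$, $n\in\Z$, and constants $c,C>0$ such that $\|\phi_0\|_H<\eps$ and, for all $n,n'\in\Z$,
\[
\|\phi_n^2\|_H<\eps,\qquad c\,|n-n'|-C\le d_H(\phi_n,\phi_{n'})\le\eps\,|n-n'| .
\]
In particular, for every $R$ there is $\phi\in\Ham(\Sigma)$ with $\|\phi^2\|_H<\eps$ and $\|\phi\|_H>R$.
\end{theorem}

Thus there is a whole quasi-geodesic of approximate involutions, and it leaves every bounded neighborhood of the set of true involutions.

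\begin{theorem}\label{thm:cone}
For every $\Sigma$ and every $\mathcal U$, the group $\Cone(\Ham(\Sigma))$ has elements of order two. More precisely, there is a bi-Lipschitz embedding $t\mapsto\iota_t$ of $\R$ in the cone with $\iota_0=1$ and $\iota_t^2=1$ for all $t$.
\end{theorem}

Let $\mathcal B$ be the group of subsets of $\R$ of finite Lebesgue measure, modulo null sets, under symmetric difference $\triangle$. We use the measure as a norm on $\mathcal B$.

\begin{theorem}\label{thm:sphere}
For every $\mathcal U$ there is a bi-Lipschitz monomorphism $\mathcal B\to\Cone(\Ham(S^2))$.
\end{theorem}

These maps cannot be detected by homogeneous invariants. Indeed $\lim_{j\to\infty}\|\phi_n^j\|_H/j\le\eps/2$, and every Hofer-Lipschitz homogeneous quasimorphism is bounded on the family $(\phi_n)$. The obstruction we use is defined modulo two.

Our results are confined to dimension two and to order two. We do not know whether the cones have odd torsion, or whether the Hofer completion of $\Ham(\Sigma)$ has torsion in positive genus. We make no progress on the conjecture of \cite{PS16} about autonomous maps in higher dimensions.

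\subsection{Outline of the proofs}\label{sec:outline}

Let $N$ be the projective plane with $m$ punctures. Take $m$ large enough that $N$ carries a pseudo-Anosov homeomorphism $f$ (see \cite{Th88,Pe}). The group
\[
F=\pi_1(N)=\langle h,p_1,\dots,p_m\mid h^2=p_1\cdots p_m\rangle
\]
is free of rank $m$. Here $h$ is a one-sided loop and the $p_i$ encircle the punctures. Fix an automorphism $f_*$ of $F$ induced by $f$, and put
\[
h_n=f_*^n(h),\qquad n\in\Z .
\]
Since $f_*$ permutes the conjugacy classes of the $p_i^{\pm1}$, \emph{each $h_n^2$ is a product of $m$ conjugates of these elements}. So $h_n^2$ is bounded in every conjugation-invariant norm on $F$.

To measure $h_n$ itself we use integral fillings. Let $C_1(F)$ and $C_2(F)$ be the free abelian groups on $F$ and on $F\times F$. Give them the $\ell^1$-norms, and put $\partial(u,v)=[u]+[v]-[uv]$. Fix a free basis $x_1,\dots,x_m$ of $F$. For $\xi\in C_1(F)$ set
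\[
|\xi|=\min\Big\{\|z\|_1+\sum_i|e_i|\ :\ \xi=\partial z+\sum_ie_i[x_i],\ \ z\in C_2(F),\ e_i\in\Z\Big\}.
\]
This is finite, symmetric and subadditive. Write $J_n$ for the interval with endpoints $0$ and $n$.

\begin{lemma}\label{lem:parity}
There are $c_0,C_0>0$ such that for every odd $\mu>0$, all $n_1,\dots,n_s\in\Z$ and all choices of signs,
\[
\big|\,\mu\,[h_{n_1}^{\pm1}\cdots h_{n_s}^{\pm1}]\,\big|\ \ge\ c_0\,\meas\big(J_{n_1}\triangle\cdots\triangle J_{n_s}\big)-C_0\,\mu s .
\]
\end{lemma}

The lemma has an algebraic precedent. Kharlampovich and Myasnikov \cite{KM} deduced from their implicit function theorem that, in a free group, the commutator length of an element is not bounded in terms of that of its square; see also \cite{BFI}. We need a linear estimate, odd multiples, and squares that are bounded for the conjugation-invariant word norm. We give a geometric proof.

To pass to $\Ham(\Sigma)$, we map $F$ into the group generated by two shears of thin annuli. These shears fix a Lagrangian link pointwise and braid its components. The upper bounds in Theorem~\ref{thm:main} are then immediate.

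For the lower bounds we use the Strip Lemma of \cite{PS26}, which rests on the link Floer theory of \cite{CHMSS}. It expresses the braid of a map as a product of conjugates of half twists, the number of factors being controlled by the Hofer norm. Earlier Hofer estimates for braids appear in \cite{Mo,MT}.

It remains to turn such a product into a filling in $F$. We sum over \emph{unordered} subsets of the strands, so that our word is counted an odd number of times. Passing to the pure braid group would multiply it by an even number and destroy the obstruction. In every genus the relevant sub-braids map to $\Gamma=PSL_2(\Z)$, and the next lemma takes us from $\Gamma$ back to $F$.

Call a map $q$ from a group to $C_1(F)$ a \emph{quasi-homomorphism} if $|q(uv)-q(u)-q(v)|$ is bounded. In that case $|q(u)+q(u^{-1})|$ and $|q(uvu^{-1})-q(v)|$ are bounded too. An example is $w\mapsto[w]$ on $F$. Let $F_2=\langle A,B\rangle$ be free, and write $v(P,Q)$ for the value of $v\in F_2$ at $A=P$, $B=Q$.

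\begin{lemma}\label{lem:modular}
Let $P\in\Gamma$ be parabolic, and let $Q\in\Gamma$ be an element of infinite order that does not fix the cusp of $P$. There are a homomorphism $\chi:F\to F_2$ and a quasi-homomorphism $q:\Gamma\to C_1(F)$ such that:
\begin{enumerate}
\item $q\big(\chi(w)(P,Q)\big)=[w]$ for all $w\in F$;
\item $|q|$ is bounded on the parabolic elements and on the conjugates of the powers of $Q$.
\end{enumerate}
\end{lemma}

The map $q$ is a variant of the counting maps of Brooks \cite{B} and Rolli \cite{R}. Section~\ref{sec:lemmas} proves the two lemmas. Section~\ref{sec:theorems} proves Theorems~\ref{thm:main} and~\ref{thm:cone}, and Section~\ref{sec:sphere} proves Theorem~\ref{thm:sphere}.

\section{Proofs of the lemmas}\label{sec:lemmas}

We use Thurston's hyperbolization theorem for fibered manifolds \cite{Th86,O}: the mapping torus $M$ of $f$ carries a complete hyperbolic metric of finite volume. In our non-orientable setting this follows by applying the theorem to the orientation cover and using Mostow--Prasad rigidity.

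Let $\hat M\cong N\times\R$ be the infinite cyclic cover of $M$, so that $\pi_1(\hat M)=F$. Let $t:\hat M\to\R$ be a lift of the smooth fibration $M\to\R/\Z$. Let
\[
w_1:F\to\pi_1(\R P^2)=\Z/2
\]
be the homomorphism obtained by filling in the punctures. It is $f_*$-invariant, it vanishes on the $p_i$, and $w_1(h)=1$. We also regard it as a function on $H_1(\hat M;\Z)$.

\begin{claim}\label{cl:thick}
There are a compact set $K\subset M$ and $\delta>0$ with the following property. Every closed curve in $\hat M$ with $w_1\ne0$ has length at least $\delta$ inside the preimage $\hat K$ of $K$.
\end{claim}

\begin{proof}
Let $V\subset M$ be a union of disjoint cusp neighborhoods. Let $K$ be the closed $1$-neighborhood of $M\setminus V$, and let $\delta<1$ be smaller than the injectivity radius on $K$.

The fundamental group of each component of the preimage of $V$ is generated by a conjugate of some $p_i$. So a curve with $w_1\ne0$ passes through a point over $M\setminus V$. Being non-contractible, it leaves the $\delta$-ball about that point, and this ball lies in $\hat K$.
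\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
The chain $[h_{n_1}^{\pm1}\cdots h_{n_s}^{\pm1}]$ differs from $\sum_i\pm[h_{n_i}]$ by a chain of seminorm $O(s)$. It therefore suffices to bound $|\xi|$ from below, where $\xi=\mu\sum_i\pm[h_{n_i}]$. Write $\xi=\partial z+\sum e_j[x_j]$.

Fix a base point in $\hat M$. Represent each element of $F$ by its geodesic loop at that point, and each pair $(u,v)$ by the corresponding straight triangle. Let $\gamma_0$ be the geodesic loop of $h$.

The free homotopy class of $h_n$ contains the image $\gamma_n$ of $\gamma_0$ under the $n$-th power of a generating deck transformation. After choosing the sign of $t$, there is $b$ such that $|t-n|\le b$ on $\gamma_n$ for all $n$, and $|t|\le b$ on the loops of the $x_j$. The geodesic loop of $h_n$ and the loop $\gamma_n$ cobound an annulus made of two straight triangles.

We thus obtain an integral chain $Z$ of straight triangles in $\hat M$ with
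\[
\|Z\|_1\le\|z\|_1+2\mu s,\qquad \partial Z=\mu\sum_i\pm\gamma_{n_i}+(\text{loops in }\{|t|\le b\}).
\]
A straight triangle has area at most $\pi$. Hence the area of $Z$, counted with multiplicity, is at most $\pi\|Z\|_1$.

Let $O$ be the set of $y\in J_{n_1}\triangle\cdots\triangle J_{n_s}$ at distance more than $b$ from $0$ and from all the $n_i$. For almost every $y\in O$, the slice $Z_y$ of $Z$ by $\{t=y\}$ is an integral $1$-cycle made of smooth arcs.

Suppose $y>0$. The part of $Z$ in $\{t\ge y\}$ shows that $Z_y$ is homologous, up to sign, to $\mu\sum_{n_i>y}\pm\gamma_{n_i}$. This sum has an odd number of terms, $\mu$ is odd, and $w_1(\gamma_n)=1$ for all $n$. Therefore $w_1(Z_y)=1$. For $y<0$, use $\{t\le y\}$ in the same way.

Decompose $Z_y$ into closed curves. One of them has $w_1\neq0$, so by Claim~\ref{cl:thick} the slice has length at least $\delta$ in $\hat K$.

The form $dt$ descends to $M$, so its norm on $\hat K$ is bounded by a constant $\Lambda$. The coarea formula on each triangle gives
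\[
\delta\,\meas(O)\le\int_O\mathrm{length}(Z_y\cap\hat K)\,dy\le\Lambda\pi\,(\|z\|_1+2\mu s).
\]
Since $\meas(O)\ge\meas(J_{n_1}\triangle\cdots\triangle J_{n_s})-2b(s+1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:modular}]
The group $\Gamma$ acts with finite vertex stabilizers on the trivalent tree dual to the Farey tessellation. Each cusp corresponds to a complementary region of the tree in the hyperbolic plane. We call the boundary of such a region a \emph{line}, and orient it as a boundary.

The group $\Gamma$ permutes the oriented lines, and a parabolic element translates the line of its cusp. Each vertex lies on three lines. Two distinct lines share at most one edge.

\emph{Step 1: counting maps.} Let $\vartheta:\Z\to\{1,x_1^{\pm1},\dots,x_m^{\pm1}\}$ satisfy $\vartheta(-n)=\vartheta(n)^{-1}$, and $\vartheta(n)=1$ for $|n|\le2$. For vertices $x,y$, each line meets the oriented geodesic $[x,y]$ in a possibly empty segment, which has a signed length. Define $W(x,y)\in F$ to be the product of the values of $\vartheta$ on these signed lengths. The factors are taken in the order in which the segments of length at least three occur along $[x,y]$.

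Then $W$ is $\Gamma$-invariant and $W(y,x)=W(x,y)^{-1}$. If $x'\in[x,y]$, cutting at $x'$ affects only the three lines through $x'$. So $W(x,y)$ is obtained from $W(x,x')W(x',y)$ by inserting and deleting at most nine letters.

Fix a vertex $o$ on the line $\ell$ of $P$, and put $q(u)=[W(o,uo)]$. Applying the previous observation at the center of the tripod with ends $o$, $uo$, $uvo$ shows that $q$ is a quasi-homomorphism.

\emph{Step 2: property (2).} An element $u$ of infinite order has an axis in the tree. Suppose a line $\ell'$ shares with this axis a segment longer than the translation length plus two. Then $\ell'$ and $u\ell'$ share two edges, so they coincide, and $\ell'$ is the axis.

It follows that there is a constant $E_u$ such that, for every $j$, at most one line meets $[o,u^jo]$ in more than $E_u$ edges. If $\vartheta(n)=1$ for $|n|\le E_u$, then $W(o,u^jo)$ has at most one letter.

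We impose this condition on $\vartheta$ for $u=Q$ and for the element $z\mapsto z+1$. Every parabolic element is conjugate to a power of the latter. Since $q$ is conjugation-invariant up to a bounded error, (2) follows.

\emph{Step 3: property (1).} No non-zero power of $Q$ fixes the cusp of $P$. Indeed, such a power would be parabolic and would commute with $Q$, so $Q$ would fix the cusp as well. Define
\[
\chi(x_i)=B^{2i}A^{\nu_i}B^{2i+1},
\]
where the positive integers $\nu_i$ are chosen below. For a non-empty reduced word $w=x_{i_1}^{e_1}\cdots x_{i_s}^{e_s}$ with $e_j=\pm1$, we get
\[
\chi(w)(P,Q)=Q^{k_0}P^{e_1\nu_{i_1}}Q^{k_1}\cdots P^{e_s\nu_{i_s}}Q^{k_s},\qquad 0<|k_j|\le4m+1 .
\]

Let $p\ne0$ be the signed translation length of $P$ along $\ell$. Let $E$ be the largest distance from $o$ to $Q^ko$ for $|k|\le4m+1$. The expression above gives a path from $o$ to $\chi(w)(P,Q)\,o$. It consists of segments $\sigma_j$ of signed length $e_jp\nu_{i_j}$ in lines $\ell_j$, separated by geodesic connectors of length at most $E$. Consecutive lines $\ell_j$ are distinct.

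When this path is tightened, at most $E+1$ edges cancel from each end of each $\sigma_j$. This is because a connector accounts for at most $E$ edges, and consecutive lines share at most one. So if all $\nu_i$ are large, the geodesic consists of long subsegments of the $\sigma_j$, separated by pieces of length at most $E$.

Consequently $\ell_j$ meets the geodesic in a segment whose signed length is within $2E+2$ of $e_jp\nu_{i_j}$. Every other line meets it in at most $E+2$ edges.

Choose the $\nu_i$ large and far apart. Put $\vartheta(n)=x_i^{\pm1}$ when $|n\mp p\nu_i|\le2E+2$, and $\vartheta(n)=1$ otherwise. This is compatible with Steps 1 and 2, and it gives $W\big(o,\chi(w)(P,Q)\,o\big)=w$.
\end{proof}

\section{Proof of the theorems}\label{sec:theorems}

\subsection{Additional definitions}

Let $\Sym^k\Sigma$ be the symmetric product and $\Delta$ its big diagonal. Put $\Conf_k=\Sym^k\Sigma\setminus\Delta$ and $B_k=\pi_1(\Conf_k)$. We multiply loops from right to left, like maps. A meridian of $\Delta$ represents a \emph{half twist} $\sigma\in B_k$, which is unique up to conjugation and inversion.

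A \emph{link} $L=L_1\sqcup\dots\sqcup L_k$ is a union of disjoint embedded circles in $\Sigma$ such that the closures of the components of $\Sigma\setminus L$ are planar. Following \cite{CHMSS}, it is \emph{$\eta$-monotone} if the number
\[
\lambda=\mathrm{Area}(S)+2\eta\,\big(\#\pi_0(\partial S)-1\big)
\]
is the same for all these closures $S$.

The link defines a torus $\T=L_1\times\dots\times L_k\subset\Conf_k$. Fix a base point $\mathbf z=(z_1,\dots,z_k)\in\T$, and let $\mathcal T\subset B_k$ be the image of $\pi_1(\T)$. If a Hamiltonian isotopy ends at a map fixing $L$ pointwise, then the trajectory of $\mathbf z$ is a pure braid, which we call the \emph{braid of the isotopy}.

Let $I\subset\{1,\dots,k\}$ have $e$ elements. Forgetting the other strands turns $\beta\in B_k$ into a path in $\Conf_e$ from $\mathbf z_I$ to $\mathbf z_{\beta(I)}$. Fix paths from a base point of $\Conf_e$ to all the $\mathbf z_I$. This path then closes up to an element $\beta_I\in B_e$, and
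\begin{equation}\label{eq:cocycle}
(\beta\beta')_I=\beta_{\beta'(I)}\,\beta'_I .
\end{equation}

\subsection{Review of the Strip Lemma}

Let $L$ be $\eta$-monotone with $\eta>0$. We recall the Floer theory of \cite[\S6]{CHMSS}, which is constructed in every genus, with the conventions of \cite[\S3]{PS26}.

A \emph{chord} of a Hamiltonian $H$ on $\Sigma$ is the trajectory of a configuration in $\T$ whose endpoint is again in $\T$. We call $H$ \emph{non-degenerate} if its time-one map makes $L$ transverse to $L$.

Given non-degenerate $H_0,H_1$, define Hamiltonians on $\Sym^k\Sigma$ by
\[
K_i=\rho\sum_jH_i(y_j)+(1-\rho)\,k\,\overline H_i .
\]
Here $\{y_1,\dots,y_k\}$ is a point of $\Sym^k\Sigma$ and $\overline H_i(t)$ is the mean of $H_{i,t}$. The cut-off $\rho$ vanishes near $\Delta$ and equals $1$ near the images of $\T$ under both isotopies. Put
\[
\kappa_+=\int_0^1\max(K_0-K_1)\,dt,\qquad\kappa_-=\int_0^1\min(K_0-K_1)\,dt .
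\]
Then $\kappa_+-\kappa_-$ is at most $k$ times the Hofer length of $H_0-H_1$. We use the following facts from \cite[\S6.2 and Lemmas 6.11, 6.15]{CHMSS}; compare \cite[\S3.3]{PS26}.

\begin{itemize}
\item[(F1)] There are complexes $CF(H_i)$ of finite rank over a Novikov field. They are generated by capped chords and filtered by an action $\mathcal A$, in which the area of a cap is increased by $\eta$ times its intersection number with $\Delta$. Their homology is non-zero. For a non-zero class, the infimum of the filtration levels of its representatives is finite.
\item[(F2)] For every $\delta>0$ there are continuation maps $CF(H_1)\to CF(H_0)$ and $CF(H_0)\to CF(H_1)$ that are mutually inverse on homology and satisfy (F3). They count strips in $\Sym^k\Sigma$ that have boundary on $\T$, are asymptotic to chords, and are holomorphic near $\Delta$.
\item[(F3)] A strip $u$ from $\hat x_1$ to $\hat x_0$ counted by the first map satisfies
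\[
\mathcal A(\hat x_0)-\mathcal A(\hat x_1)\le\kappa_+-\eta\,(u\cdot\Delta)+\delta .
\]
The second map raises the filtration by at most $-\kappa_-+\delta$.
\end{itemize}

The next statement and its proof are due to Polterovich and Shelukhin \cite[\S\S3--4]{PS26}, who work with four circles on the sphere. We repeat the argument to show that it uses only (F1)--(F3).

\begin{prop}\label{prop:strip}
Suppose $\phi\in\Ham(\Sigma)$ fixes $L$ pointwise. Then there are a Hamiltonian isotopy from the identity to $\phi$, with braid $\beta$, and an element $\tau\in\mathcal T$, such that $\beta\tau$ is a product of at most $(k\|\phi\|_H+1)/\eta$ conjugates of $\sigma^{\pm1}$.
\end{prop}

\begin{proof}
Choose a Hamiltonian $G$ generating $\phi$ whose length is close to $\|\phi\|_H$, and let $\beta$ be its braid. Let $H_1$ and $H_0$ be small non-degenerate perturbations of $G$ and of $0$.

Take a non-zero homology class of $CF(H_1)$. Let $c_1$ and $c_1'$ be the infimal filtration levels of this class and of its image in the homology of $CF(H_0)$. The second continuation map gives $c_1\le c_1'-\kappa_-+\delta$.

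Choose a representing cycle in $CF(H_1)$ of level at most $c_1+\delta$. Its image has a term $\hat x_0$ of action at least $c_1'$. So some counted strip $u$ joins a term $\hat x_1$ of the cycle to $\hat x_0$. By (F3),
\[
\eta\,(u\cdot\Delta)\le\kappa_++2\delta+c_1-c_1'\le\kappa_+-\kappa_-+3\delta .
\]
If all the errors are small, the right side is at most $k\|\phi\|_H+1$.

The strip is holomorphic near $\Delta$, and its boundary avoids $\Delta$. So its intersections with $\Delta$ are isolated and positive. After a local perturbation they become $u\cdot\Delta$ transverse intersections with the smooth part of $\Delta$. Hence the boundary loop of the strip is a product of $u\cdot\Delta$ conjugates of $\sigma^{\pm1}$.

The chord $x_0$ is close to a constant path in $\T$. The chord $x_1$ is close to the $G$-trajectory of a point of $\T$. All such trajectories are loops, and they are homotopic to one another through loops based on $\T$. The other two sides of the strip lie in $\T$. So, suitably oriented, the boundary loop is conjugate to $\beta\tau$ for some $\tau\in\mathcal T$.
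\end{proof}

\subsection{The construction}\label{sec:construction}

Let $d\ge10$ be even. Choose disjoint closed annuli $Z_1,\dots,Z_g$ in $\Sigma$ with connected complement, and disjoint closed discs $D_1,\dots,D_d$ in that complement. Let $L$ be the union of all their boundary circles, numbered so that $L_i=\partial D_i$ for $i\le d$. Thus $k=d+2g$. The remaining open region $S_0$ is planar and has $k$ boundary circles.

By Moser's theorem we can prescribe the areas of all these pieces. Put $\eta=\lambda/(4k)$, and give
\begin{itemize}
\item each disc area $\lambda$,
\item each annulus area $\lambda-2\eta$,
\item the region $S_0$ area $\lambda-2\eta(k-1)$, which lies in $(0,\lambda)$.
\end{itemize}
The total area determines $\lambda$, and $\lambda\le\mathrm{Area}(\Sigma)/d$. The link $L$ is $\eta$-monotone.

Next choose open annuli $U_A,U_B\subset D_1\cup S_0$, each containing $D_1$, as follows. The description is topological, and we use the same picture for all $d$.

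\begin{itemize}
\item If $g\ge2$, take standard generators $a_i,b_i$ of $\pi_1(\Sigma,z_1)$ with $a_i$ freely homotopic to the core of $Z_i$. The annuli $U_A$ and $U_B$ run along $a_1$ and $a_2$.
\item If $g=1$, identify $\Sigma$ smoothly with $\R^2/\Z^2$ so that $Z_1$ is horizontal. We arrange that $D_1,D_2,U_A,U_B$ lie in a horizontal band that misses $Z_1$ and the other discs. The annulus $U_A$ encircles $D_2$ within the band, and $U_B$ is horizontal.
\item If $g=0$, we arrange that $D_1,D_2,D_3,U_A,U_B$ lie in a disc $D$ that misses the other discs. Within $D$, the annulus $U_A$ encircles $D_2$ but not $D_3$, and $U_B$ encircles $D_3$ but not $D_2$.
\end{itemize}

Each of $U_A,U_B$ is symplectomorphic to $(0,a)\times\R/\Z$ for some $a<2\lambda$. On it take a compactly supported function of the first coordinate that has slope $1$ on an interval containing the projection of $D_1$, and oscillation at most $a$. Its time-one map turns $D_1$ once around the annulus and fixes $L$ pointwise.

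Call these shears $\psi_A$ and $\psi_B$. They satisfy
\begin{equation}\label{eq:shears}
\|\psi_A\|_H,\ \|\psi_B\|_H<2\lambda .
\end{equation}
Let $\beta_A,\beta_B$ be the braids of their flows. In each of them only the first strand moves. For $v\in F_2$, the eggbeater map $v(\psi_A,\psi_B)$ is the endpoint of an isotopy with braid $\beta_v=v(\beta_A,\beta_B)$.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:cone}}

We first state the topological input and deduce the theorems from it. Its proof comes at the end of the section.

\begin{claim}\label{cl:subbraids}
There are $e\in\{1,2,4\}$, a homomorphism $\theta:B_e\to\Gamma$, and a pair $P,Q$ as in Lemma~\ref{lem:modular}, all independent of $d$, with the following property. Call an element of $\Gamma$ \emph{negligible} if it is parabolic or conjugate to a power of $Q$. There is a collection of $e$-element subsets of $\{1,\dots,k\}$, of odd cardinality $\mu$, such that:
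\begin{enumerate}
\item for every $v\in F_2$, the element $\theta((\beta_v)_I)$ is conjugate to $v(P,Q)$ if $I$ is in the collection, and is negligible otherwise;
\item $\theta(\tau_I)$ is negligible for all $\tau\in\mathcal T$ and all $e$-element subsets $I$.
\end{enumerate}
\end{claim}

Apply Lemma~\ref{lem:modular} to $P,Q$. The resulting maps $\chi$ and $q$ do not depend on $d$. Define a homomorphism
\[
\Phi:F\to\Ham(\Sigma),\qquad\Phi(w)=\chi(w)(\psi_A,\psi_B).
\]

\begin{prop}\label{prop:lower}
For each $d$ there is a constant $C_d$ such that $\big|\mu[w]\big|\le C_d\,(\|\Phi(w)\|_H+1)$ for all $w\in F$.
\end{prop}

\begin{proof}
All the implied constants in this proof may depend on $d$, but not on $w$. Define
\[
\Psi:B_k\to C_1(F),\qquad\Psi(\beta)=\sum_{|I|=e}q(\theta(\beta_I)).
\]
Every braid permutes the $e$-element subsets, so \eqref{eq:cocycle} shows that $\Psi$ is a quasi-homomorphism. In particular, $|\Psi|$ is bounded on the conjugates of $\sigma^{\pm1}$.

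By Claim~\ref{cl:subbraids} and Lemma~\ref{lem:modular}, $|\Psi|$ is also bounded on $\mathcal T$, and
\begin{equation}\label{eq:word}
\big|\Psi(\beta_{\chi(w)})-\mu[w]\big|=O(1).
\end{equation}

Apply Proposition~\ref{prop:strip} to $\Phi(w)$. The braid $\beta$ it provides satisfies
\[
|\Psi(\beta)|\le|\Psi(\beta\tau)|+O(1)=O(\|\Phi(w)\|_H+1).
\]
The braids $\beta$ and $\beta_{\chi(w)}$ come from isotopies with the same endpoints, so they differ by the braid of a loop in $\Ham(\Sigma)$. The group $\pi_1(\Ham(\Sigma))$ is trivial for $g\ge1$ and is $\Z/2$ for $g=0$ \cite[\S7.2]{P01}. Hence $|\Psi(\beta)-\Psi(\beta_{\chi(w)})|=O(1)$. Together with \eqref{eq:word}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\phi_n=\Phi(h_n)$. Since $\chi$ is independent of $d$, \eqref{eq:shears} gives a constant $C_1$, independent of $d$, such that $\Phi(h)$ and all the $\Phi(p_i)$ have norm at most $C_1\lambda$.

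Each $h_n^2$ is a product of $m$ conjugates of the $p_i^{\pm1}$, so
\[
\|\phi_n^2\|_H\le mC_1\lambda .
\]

The element $h_1h_0^{-1}$ lies in $\ker w_1$, which is the normal closure of the $p_i$. It is therefore a product of some number $m'$ of conjugates of the $p_i^{\pm1}$. Applying $f_*^n$ shows that the same holds for $h_{n+1}h_n^{-1}$, with the same $m'$. Hence
\[
d_H(\phi_{n+1},\phi_n)\le m'C_1\lambda .
\]

Now fix $d$ so large that $(m+m')C_1\lambda<\eps$. This gives all the upper bounds in the theorem.

For the lower bound, apply Proposition~\ref{prop:lower} and Lemma~\ref{lem:parity} to $h_nh_{n'}^{-1}$. Since $\meas(J_n\triangle J_{n'})=|n-n'|$, we get
\[
C_d\,\big(d_H(\phi_n,\phi_{n'})+1\big)\ge c_0|n-n'|-2C_0\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $\iota_t$ be the class of the sequence $(\phi_{\lfloor tn\rfloor})_{n\in\N}$. By Theorem~\ref{thm:main} it belongs to the cone, $\iota_0=1$, and $\iota_t^2=1$. The distance from $\iota_t$ to $\iota_{t'}$ lies between $c|t-t'|$ and $\eps|t-t'|$.
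\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:subbraids}]
Contracting each $L_i$, $i\le d$, inside its disc shows that an element of $\mathcal T$ is represented by a loop in which only the strands on the circles $\partial Z_j$ move.

\emph{Genus at least two.} Take $e=1$, so that $B_1=\pi_1(\Sigma)$. Define $\theta$ by
\[
a_1\mapsto P=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad a_2\mapsto Q=\begin{pmatrix}1&0\\2&1\end{pmatrix},
\]
and send all the other generators to $1$. We may assume that $\psi_A,\psi_B$ move $z_1$ in the directions of $a_1,a_2$, replacing $P$ or $Q$ by its inverse otherwise.

The collection consists of the single set $\{1\}$. The other strands of $\beta_v$ are constant. Each strand of $\tau$ is trivial or conjugate to a power of some $a_j$, so its image is negligible.

\emph{Genus one.} Take $e=2$. The map $(y_1,y_2)\mapsto y_1-y_2$ sends ordered pairs to the punctured torus and turns the exchange of the two points into the involution $-1$.

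The commutator subgroup $\Gamma'$ of $\Gamma$ acts freely on the hyperbolic plane $\mathbb H$, and $\mathbb H/\Gamma'$ is a punctured torus. The element of order two in $\Gamma/\Gamma'=\Z/6$ acts on it as $-1$. After an equivariant identification of the two punctured tori, we obtain a homomorphism $\theta:B_2\to\Gamma$ sending pure braids to $\Gamma'$.

The collection consists of $\{1,2\}$. For this pair, $\beta_A$ gives a loop $P$ around the puncture, and $\beta_B$ gives a horizontal loop $Q$. The element $P$ is parabolic and generates the stabilizer of its cusp in $\Gamma'$. The element $Q\in\Gamma'$ is non-zero in the homology of the torus. So it has infinite order and does not fix that cusp.

Consider any other pair of strands of $\beta_v$, or any pair of strands of $\tau$. Either both points are stationary, or their heights differ at all times. In the latter case their difference stays in the complement of the horizontal circle through $0$. This complement is an annulus whose fundamental group is generated by a conjugate of $Q$. So the image is negligible.

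\emph{Genus zero.} Take $e=4$. The cross-ratio maps ordered quadruples to $\mathbb C\setminus\{0,1\}=\mathbb H/\Gamma(2)$. It is equivariant with respect to the homomorphism of symmetric groups $S_4\to S_3=\Gamma/\Gamma(2)$, so it induces $\theta:B_4\to\Gamma$.

The collection consists of the sets $\{1,2,3,j\}$ with $4\le j\le d$. Their number $\mu=d-3$ is odd. The point $z_j$ lies outside $D$, and can be moved to any other such point without entering $D$. So all these sets give, up to simultaneous conjugation, the same pair $P,Q$. These are loops around two different punctures of $\mathbb C\setminus\{0,1\}$, and hence parabolic elements with different cusps.

For any other set $I$, either no strand moves, or the first strand moves in $D$ in the presence of at most one other point of $I$. Then $(\beta_v)_I$ is conjugate to a power of a full twist of two points, and its image is parabolic or trivial. Finally, $\mathcal T$ is trivial.
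\end{proof}

\section{Commuting involutions in genus 0}\label{sec:sphere}

On the sphere, all the maps $\Phi(w)$ are generated by Hamiltonians supported in the disc $D$ of Section~\ref{sec:construction}. Its area is less than $4\lambda$, hence less than half the area of the sphere. So $D$ is displaced by some $\rho_0\in\Ham(S^2)$.

By the inequality of Eliashberg and Polterovich \cite{EP} (see also \cite[\S2.4]{P01}), the commutator of two Hamiltonian diffeomorphisms supported in a set displaced by $\rho_0$ has norm at most $4\|\rho_0\|_H$. Thus commutators in $\Phi(F)$ are uniformly bounded, and the elements $\iota_t$ commute.

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let $\mathcal B_0\subset\mathcal B$ be the subgroup of finite unions of bounded intervals. It is a vector space over $\Z/2$, with a basis given by the intervals $J_t$ with endpoints $0$ and $t\ne0$. Since the $\iota_t$ are commuting involutions, $J_t\mapsto\iota_t$ extends to a homomorphism
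\[
\iota:\mathcal B_0\to\Cone(\Ham(S^2)).
\]

If $X$ is a disjoint union of intervals $[t_i,t_i']$, then $\iota(X)=\prod_i\iota_{t_i'}\iota_{t_i}^{-1}$. So the norm of $\iota(X)$ is at most $\eps\,\meas(X)$.

For the opposite bound, write $X=J_{t_1}\triangle\cdots\triangle J_{t_s}$. Then $\iota(X)$ is represented by the sequence $\Phi(w_n)$, where
\[
w_n=h_{\lfloor t_1n\rfloor}\cdots h_{\lfloor t_sn\rfloor}.
\]
Proposition~\ref{prop:lower} and Lemma~\ref{lem:parity} give
\[
C_d\,\big(\|\Phi(w_n)\|_H+1\big)\ge c_0\big(n\,\meas(X)-s\big)-C_0\,\mu s .
\]
Dividing by $n$ and passing to the limit, we find that the norm of $\iota(X)$ is at least $(c_0/C_d)\,\meas(X)$. The constant does not depend on $s$.

So $\iota$ is bi-Lipschitz on $\mathcal B_0$. Since $\mathcal B_0$ is dense in $\mathcal B$ and the cone is complete, $\iota$ extends to a bi-Lipschitz monomorphism on $\mathcal B$.
\end{proof}

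\begin{remark}
Theorem~\ref{thm:main} also holds for compactly supported Hamiltonian diffeomorphisms of an open disc of finite area. Embed the disc in a sphere and take $d$ large enough that $D$ fits inside it. The upper bounds were obtained from Hamiltonians supported in $D$. The lower bounds persist because extension by the identity does not increase Hofer's norm.
\end{remark}

\end{document}
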